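\documentclass[11pt, oneside]{article}

\usepackage{amsmath, amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\noindent\textbf{\textit{Proof.}}\ }{\hfill $\Box$\par\medskip}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}}\ \itshape}{\par\medskip}

\begin{document}

\title{A short proof of Kempe equivalence for edge-colourings of subcubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A short proof is given of the theorem of McDonald, Mohar and Scheide that the 4-edge-colourings of a subcubic graph form a single Kempe class. The proof is one induction on the number of edges, and the only outside result it needs is Petersen's theorem on perfect matchings. It applies directly to multigraphs. With 2-factors in place of a perfect matching, it also yields the companion theorem on 6-edge-colourings of subquartic multigraphs.
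\end{abstract}

\section{Introduction}

A \emph{$k$-colouring} of a graph $H$ is a map $V(H)\to\{1,\ldots,k\}$ that takes distinct values at the two ends of every edge. Given such a colouring and two colours $a,b$, write $H(a,b)$ for the subgraph induced by the vertices having these colours. A \emph{Kempe change} (or \emph{$K$-change}) interchanges $a$ and $b$ on one component of $H(a,b)$. For instance, giving a single vertex a new colour that appears on none of its neighbours is a $K$-change. Two $k$-colourings are \emph{Kempe equivalent} if some sequence of $K$-changes leads from one to the other, and $\kappa(H,k)$ denotes the number of equivalence classes.

Our interest is in edge-colourings of \emph{multigraphs}, which are finite and may have parallel edges but no loops. Two edges are \emph{adjacent} if they share an end, and this relation defines the line graph $L(G)$ of a multigraph $G$. A \emph{$k$-edge-colouring} of $G$ is a $k$-colouring of $L(G)$, so a $K$-change now takes place on a two-coloured path or cycle of $G$. We put $\kappa_E(G,k):=\kappa(L(G),k)$, and we write $\Delta$ for the maximum degree of $G$ and $\chi'(G)$ for its chromatic index.

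Mohar \cite{Mo} showed that a simple graph $G$ has $\kappa_E(G,k)=1$ whenever $k\geq\chi'(G)+2$, and conjectured that four colours are enough when $G$ is subcubic. McDonald, Mohar and Scheide settled this conjecture, and the purpose of this paper is to give a short proof of their theorem.

\begin{theorem}\label{thm:subcubic}\emph{\cite{MMS}}
In a multigraph of maximum degree $\Delta\leq 3$, any two $(\Delta+1)$-edge-colourings are Kempe equivalent.
\end{theorem}

They also observed that $\kappa_E(K_5,5)=6$, so the statement fails for $\Delta=4$, and they proved that a further colour repairs it. Our method gives this result as well.

\begin{theorem}\label{thm:subquartic}\emph{\cite{MMS}}
In a multigraph of maximum degree $\Delta\leq 4$, any two $(\Delta+2)$-edge-colourings are Kempe equivalent.
\end{theorem}

The proof of Theorem \ref{thm:subcubic} in \cite{MMS} removes the edges of a shortest cycle, and then controls the colours around that cycle through several nested inductions. A second route is now available. Bonamy, Bousquet, Feghali and Johnson \cite{BBFJ} proved that, for $k\geq4$, the $k$-colourings of a connected non-complete $k$-regular graph are all Kempe equivalent, and this applies with $k=4$ to the line graph of a connected cubic graph. Their argument is divided according to connectivity and diameter. Cranston and Mahmoud \cite{CM} gave another proof, valid for list colourings, which is also divided according to connectivity and relies on a family of reducible induced subgraphs. In a different direction, Narboni \cite{Na}, following work in \cite{AC} and \cite{BDKLN}, proved that $\kappa_E(G,\chi'(G)+1)=1$ for every simple graph $G$. This covers the cubic graphs of chromatic index three, but not those of chromatic index four. We use none of these results.

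We do borrow two ideas. The first is the vertex-deletion argument of Las Vergnas and Meyniel \cite{LM}, which is proved below as Lemma \ref{lem:delete}. The second comes from Feghali, Johnson and Paulusma \cite{FJP} and from \cite{BBFJ}. A vertex of degree $k$ has two neighbours of the same colour in every $k$-colouring, so one may identify these neighbours, show that the colourings in which they agree are equivalent, and then try to link the classes that arise from different pairs.

The simplification lies in how these last two steps are done. In a line graph, the identification reduces to the line graph of a smaller multigraph, so induction replaces the 3-connectivity assumed at this point in \cite{FJP} and \cite{BBFJ}. The classes are then linked all at once by a single perfect matching. (Reserving a colour for a matching is a familiar device, used for example in the proof of Theorem \ref{thm:subquartic} in \cite{MMS}.)

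\section{Proof of Theorem \ref{thm:subcubic}}

We begin with the lemma of Las Vergnas and Meyniel and an immediate consequence of it.

\begin{lemma}\label{lem:delete}\emph{\cite{LM}}
If $x$ is a vertex of degree less than $k$ in a graph $H$, then $\kappa(H,k)\leq\kappa(H-x,k)$.
\end{lemma}

\begin{proof}
Take a $k$-colouring of $H$ and a component $C$ of $(H-x)(a,b)$. We show that $K$-changes in $H$ can interchange $a$ and $b$ on $C$ while affecting no other vertex except possibly $x$. If $x$ has neither colour, then $C$ is a component of $H(a,b)$. So suppose that $x$ has colour $a$, say. If at most one neighbour of $x$ has colour $b$, then either $C$ or $C$ together with $x$ is a component of $H(a,b)$. Otherwise at most $k-2$ colours appear on the neighbours of $x$, one of them being $b$. We can then recolour $x$ with a colour outside $\{a,b\}$ and return to the first case.

Hence, if $k$-colourings $\phi$ and $\psi$ of $H$ have equivalent restrictions to $H-x$, then $\phi$ is equivalent to a colouring that agrees with $\psi$ except possibly at $x$. Recolouring $x$, if necessary, gives $\psi$.
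\end{proof}

\begin{lemma}\label{lem:greedy}
Let $F$ be a multigraph in which every edge is adjacent to fewer than $k$ others. Then any $k$-edge-colouring of a subgraph of $F$ extends to $F$, and $\kappa_E(F,k)=1$.
\end{lemma}

\begin{proof}
The extension can be chosen greedily. For the second assertion, delete the vertices of $L(F)$ one at a time and apply Lemma \ref{lem:delete}.
\end{proof}

The next lemma provides the inductive step. We say that two edges \emph{agree} in a colouring if they have the same colour in it.

\begin{lemma}\label{lem:splice}
Let $G$ be a multigraph in which every edge is adjacent to at most $k$ others, and let $u'uvv'$ be a path in $G$ with end edges $e=u'u$ and $f=vv'$. Form $G'$ from $G$ by deleting $u$ and $v$ and adding a new edge joining $u'$ and $v'$. If $\kappa_E(G',k)\leq1$, then all $k$-edge-colourings of $G$ in which $e$ and $f$ agree are Kempe equivalent.
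\end{lemma}

\begin{proof}
Let $H$ be obtained from $L(G)$ by identifying the non-adjacent vertices $e$ and $f$ into one vertex $z$. The colourings in question are precisely the $k$-colourings of $H$. A component of $H(a,b)$ is the image of one component of $L(G)(a,b)$, or of two if it contains $z$ and falls apart when $e$ and $f$ are separated. So each $K$-change in $H$ amounts to one or two $K$-changes in $L(G)$, and it is enough to show that $\kappa(H,k)\leq1$.

Every vertex of $H$ other than $z$ has degree at most $k$. The vertex $uv$ has degree less than $k$, because two of its neighbours were identified; delete it. Each remaining edge at $u$ or $v$, other than $e$ and $f$, has now lost a neighbour and so has degree less than $k$; delete these too. What is left is $L(G')$, with $z$ as the new edge. Lemma \ref{lem:delete}, applied to each deletion, gives $\kappa(H,k)\leq\kappa_E(G',k)\leq1$.
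\end{proof}

Note that $G'$ has no loops, since $u'\neq v'$, that it has fewer edges than $G$, and that its maximum degree is at most that of $G$. The only other ingredient is Petersen's theorem \cite{Pe}: \emph{every bridgeless cubic graph has a perfect matching}.

\begin{restated}{thm:subcubic}
In a multigraph of maximum degree $\Delta\leq 3$, any two $(\Delta+1)$-edge-colourings are Kempe equivalent.
\end{restated}

\begin{proof}
If $\Delta\leq2$, then each edge is adjacent to at most $\Delta$ others and Lemma \ref{lem:greedy} applies. It therefore suffices to show that $\kappa_E(G,4)\leq1$ for every multigraph $G$ of maximum degree at most three. We use induction on $|E(G)|$, and may assume that $G$ has an edge and no isolated vertices. If some edge is adjacent to fewer than four others, we delete it and apply Lemma \ref{lem:delete}. So each edge is adjacent to exactly four others, which means that $G$ is cubic and simple. By Lemma \ref{lem:splice} and the induction hypothesis, we have the following.
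\begin{itemize}
\item[$(*)$] If $e$ and $f$ are the end edges of a path of length three, then all 4-edge-colourings of $G$ in which $e$ and $f$ agree are Kempe equivalent.
\end{itemize}

Suppose first that $G$ has a bridge $uv$, and fix two further edges, $e$ at $u$ and $f$ at $v$. Consider a 4-edge-colouring in which $e$ and $f$ have different colours $a$ and $b$. The bridge has neither of these colours, so the $(a,b)$-coloured component containing $e$ does not reach $f$. A $K$-change on this component makes $e$ and $f$ agree. Thus every 4-edge-colouring is equivalent to one in which $e$ and $f$ agree, and we are done by $(*)$.

Now suppose that $G$ is bridgeless. Let $M$ be a perfect matching and let $F=G-M$, a disjoint union of cycles. Call a 4-edge-colouring of $G$ \emph{standard} if it uses colour 4 on $M$ and colours from $\{1,2,3\}$ on $F$. For such a colouring, a $K$-change in $F$ involving two of the colours $1,2,3$ is also a $K$-change in $G$. Hence all standard colourings are equivalent, by Lemma \ref{lem:greedy} with $k=3$.

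Let $\phi$ be any 4-edge-colouring of $G$, and choose $uv\in M$. The four edges adjacent to $uv$ lie in $F$ and avoid the colour $\phi(uv)$, so two of them, say $e$ and $f$, agree in $\phi$. These two are disjoint, and so they form a path of length three with $uv$. Give $e$ and $f$ colour 1, extend this to a 3-edge-colouring of $F$ by Lemma \ref{lem:greedy}, and give $M$ colour 4. The result is a standard colouring in which $e$ and $f$ agree, and by $(*)$ it is equivalent to $\phi$. So every 4-edge-colouring belongs to the class of the standard ones.
\end{proof}

\section{Subquartic multigraphs}

For degree four we use Petersen's 2-factor theorem \cite{Pe} in the following form: \emph{every 4-regular graph is the union of two edge-disjoint 2-factors}.

\begin{restated}{thm:subquartic}
In a multigraph of maximum degree $\Delta\leq 4$, any two $(\Delta+2)$-edge-colourings are Kempe equivalent.
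\end{restated}

\begin{proof}
If $\Delta\leq3$, then each edge is adjacent to fewer than $\Delta+2$ others and Lemma \ref{lem:greedy} applies. We show by induction on $|E(G)|$ that $\kappa_E(G,6)\leq1$ for every multigraph $G$ of maximum degree at most four. As before, Lemma \ref{lem:delete} lets us assume that $G$ is 4-regular and simple, and Lemma \ref{lem:splice} then gives $(*)$ for 6-edge-colourings.

Split $G$ into 2-factors $F_1$ and $F_2$. This time a colouring is \emph{standard} if it uses colours from $\{1,2,3\}$ on $F_1$ and from $\{4,5,6\}$ on $F_2$. Applying Lemma \ref{lem:greedy} to each factor shows that all standard colourings are equivalent.

Let $\phi$ be any 6-edge-colouring of $G$, and choose an edge $uv$ of $F_1$. Two of the six edges adjacent to $uv$ agree in $\phi$, say $e=u'u$ and $f=vv'$. By $(*)$, we need only find a colouring in which $e$ and $f$ agree and which is equivalent to a standard one. If $e$ and $f$ lie in the same factor, then Lemma \ref{lem:greedy} provides a standard colouring in which they agree.

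By the symmetry between $u$ and $v$, we may now assume that $e$ lies in $F_1$ and $f$ lies in $F_2$. One cycle of $F_1$ contains both $e$ and $v$. Every other cycle of $F_1$ avoids $v$ and has length at least three, so it has an edge disjoint from $f$. Give colour 1 to $e$ and to one such edge in each of these other cycles. The rest of $F_1$ consists of disjoint paths, which we colour with 2 and 3, and we colour $F_2$ with 4, 5 and 6. In this standard colouring no edge adjacent to $f$ has colour 1. Recolouring $f$ with 1 is therefore a $K$-change, and it makes $e$ and $f$ agree.
\end{proof}

\end{document}
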